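\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{cite}

\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\f{\mathbf{f}}
\def\t{\mathbf{t}}
\def\z{\mathbf{z}}
\def\T{\mathbf{T}}
\def\V{\mathbf{V}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\Fac}{\mathrm{Fac}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Transition Property For Power-Free Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study words avoiding powers of exponent $\alpha$ and prove the following for every $\alpha\ge2$ and every finite alphabet. If $u$ extends infinitely to the right and $v$ extends infinitely to the left, then $uwv$ is $\alpha$-power free for some word $w$. If $u$ and $v$ extend infinitely in both directions, then $w$ can be chosen so that $uwv$ does too. The second statement proves a 2009 conjecture of Shur for all exponents $\alpha\ge2$, including the cases of ternary square-free and binary cube-free words.

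For $1<\alpha<2$ we prove both statements over every alphabet with at least $\lfloor 1/(\alpha-1)\rfloor+23$ letters. This leaves at most 22 alphabet sizes open for each such exponent. In all the cases covered, the Restivo--Salemi problems on transition words are solved for rational $\alpha$.
\end{abstract}

\section{Introduction}

Avoidance of repetitions is one of the oldest subjects of combinatorics on words. A word of length $n$ with period $p$ has \emph{exponent} $n/p$; for instance, \texttt{onion} has exponent $5/3$ and \texttt{alfalfa} has exponent $7/3$. For a real $\beta>1$, a word is \emph{$\beta$-free} if all its factors have exponents less than $\beta$, and \emph{$\beta^+$-free} if these exponents are at most $\beta$. Throughout, $\alpha$ stands for $\beta$ or $\beta^+$, ordered so that $\beta<\beta^+<\beta'$ whenever $\beta<\beta'$. We write $L(d,\alpha)$ for the language of $\alpha$-free words over $d$ letters. Square-free, overlap-free and cube-free words correspond to $\alpha=2$, $2^+$ and $3$.

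A word of $L(d,\alpha)$ is \emph{right extendable} (\emph{left extendable}, \emph{two-sided extendable}) if it is a prefix of a right-infinite (a suffix of a left-infinite, a factor of a bi-infinite) $\alpha$-free word over the same alphabet. Restivo and Salemi \cite{ReSa85} posed five problems about extendability. Four of them concern us.\\
\emph{Problem 1.} Decide whether a given word is extendable.\\
\emph{Problem 2.} Construct an infinite extension of a given right-extendable word.\\
\emph{Problem 4.} Decide whether given words $u,v$ have a \emph{transition word}, that is, a word $w$ such that $uwv\in L(d,\alpha)$.\\
\emph{Problem 5.} Find a transition word when there is one.

Two structural properties stand behind the last two problems. The language $L(d,\alpha)$ has
\begin{itemize}
\item the \emph{transition property} if every right-extendable $u$ and every left-extendable $v$ have a transition word;
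\item the \emph{Restivo--Salemi property} if for all two-sided extendable $u,v$ there is a word $w$ such that $uwv$ is two-sided extendable.
\end{itemize}
The second property is not a formal consequence of the first, because a transition word may destroy extendability. It says that the shift space of bi-infinite $\alpha$-free words is topologically transitive. Shur \cite{Sh09} conjectured that it holds for all power-free languages; see also \cite{ShSh19,Cli25}.

Petrova and Shur \cite{PeSh18} proved the transition property for cube-free words over every alphabet. Rukavicka \cite{Ruk20} proved it for $d\ge3$, $\alpha>2$ and for $d\ge4$, $\alpha=2$. His method needs a spare letter, so it does not reach binary words or ternary square-free words. The Restivo--Salemi property is known for $d\ge3$, $\alpha\ge5$ \cite{Ruk22,Ruk23}. It is also known for the polynomial-size languages with $d=2$, $2<\alpha\le7/3$, whose two-sided extendable words are just the factors of the Thue--Morse word \cite{ShSh19}. For $\alpha>12$, Climenhaga \cite{Cli25} obtained strong gluing properties for a subclass of the extendable words. We know of no earlier proof of either property for an infinite language with $\alpha<2$.

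In this paper we settle all exponents from 2 on, and almost all alphabets for each smaller exponent.

\begin{theorem}\label{t:main}
For every $d\ge2$ and every $\alpha\ge2$, the language $L(d,\alpha)$ has the transition property and the Restivo--Salemi property.
\end{theorem}

\begin{theorem}\label{t:small}
Let $1<\beta<2$ and $\alpha\in\{\beta,\beta^+\}$. If $d\ge\lfloor 1/(\beta-1)\rfloor+23$, then $L(d,\alpha)$ has the transition property and the Restivo--Salemi property.
\end{theorem}

Theorem~\ref{t:main} is proved in Section~\ref{s:main} and Theorem~\ref{t:small} in Section~\ref{s:small}. In Section~\ref{s:problems} we apply them to the Restivo--Salemi problems. No proof relies on a computer search.

We add two remarks. First, Shur's conjecture is not settled in full. The language $L(d,\alpha)$ is finite for $d\le\lfloor1/(\beta-1)\rfloor$, so for each $\alpha<2$ at most 22 values of $d$ remain open; the threshold languages are among the open cases. Second, several of our tools have precursors. Routing transitions through the Thue--Morse word is the plan of \cite{PeSh18}. Leaving an infinite word at the longest recurrent prefix of a target word is the idea of Rukavicka \cite{Ruk20}; we make it work without a spare letter and in the presence of an infinite past. The weight argument of Lemma~\ref{l:game} is a known one, see \cite{Mil12,BuRo25,Ros26}. We use it together with a way of counting fractional powers from \cite{Ros20}.

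\section{Preliminaries}

\subsection{Notation and Definitions}

The alphabet is $\{0,\ldots,d-1\}$, and $\lambda$ is the empty word. Words are functions on finite or infinite ranges of integers. The notation $w[i..j]$, $w[i..]$, $w[..j]$ refers both to a factor and to its occurrence. The reversal of $w$ is $\rev w$, and $\Fac(w)$ is the set of finite factors of $w$. Reversal preserves $\alpha$-freeness, so every statement below has a mirror version. If $uy$ is $\alpha$-free, then $y$ is a \emph{right context} of $u$.

Put $m(p)=\lceil(\beta-1)p\rceil$ if $\alpha=\beta$, and $m(p)=\lfloor(\beta-1)p\rfloor+1$ if $\alpha=\beta^+$. A \emph{repetition} of period $p$ in $w$ is a range $[s..e]$ of at least $p+m(p)$ positions such that
\[
w[s..e-p]=w[s+p..e].
\]
The left-hand factor is its \emph{source} and the right-hand one is its \emph{copy}. A repetition is \emph{tight} if it has exactly $p+m(p)$ positions. A word is $\alpha$-free iff it has no tight repetition. For $\alpha\ge2$ we have $m(p)\ge p$, so the source and the copy cover the repetition:
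\begin{equation}\label{e:cover}
s+p\le e-p+1.
\end{equation}

Let $\theta$ be the morphism $0\mapsto01$, $1\mapsto10$. We use the Thue--Morse word $\T$, which is its fixed point starting with 0, and the ternary word $\V$ defined by $\V[n]=1+\T[n+1]-\T[n]$:
\[
\T=01101001100101101001011001101001\cdots,\qquad \V=2102012101202102012021012\cdots.
\]
The following facts are classical. The word $\T$ is overlap free and $\V$ is square free \cite{Thue12}. Both are uniformly recurrent, and their sets of factors are closed under reversal. The set $\Fac(\T)$ is closed under $0\leftrightarrow1$, and $\Fac(\V)$ under $0\leftrightarrow2$. The word $\T$ avoids $00100$ and $11011$. Hence it avoids $01001101$, which could only arise inside $\theta(11011)$. It follows from the definition that $\V$ avoids $010$, $212$ and $1021$.

\subsection{Hubs and exits}\label{ss:exits}

The language $L(2,2)$ is finite, and the range $d=2$, $2<\alpha\le7/3$ is treated separately in Section~\ref{ss:poly}. The remaining pairs $(d,\alpha)$ with $\alpha\ge2$ fall into three cases:
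\begin{itemize}
\item[(A)] $\alpha>7/3$;
\item[(B)] $d\ge3$ and $2<\alpha\le7/3$, or $d\ge4$ and $\alpha=2$;
\item[(C)] $d=3$ and $\alpha=2$.
\end{itemize}
In each case we fix a set $F$, called the \emph{hub}, and five words, as in the table. Here $c$ is the letter $d-1$.
\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c|c}
&$F$&$\xi$&$\tau$&marker $\mu$&entry $x$&$\nu$\\\hline
(A)&$\Fac(\T)$&$1100$&$100110100101$&$1100100$&$\lambda$&$01001101$\\
(B), $\alpha>2$&$\Fac(\T)$&$c$&$\lambda$&$c$&$\lambda$&$c$\\
(B), $\alpha=2$&$\Fac(\V)$&$c$&$\lambda$&$c$&$\lambda$&$c$\\
(C)&$\Fac(\V)$&$12010201210201$&$02101$&$12010$&$12010$&$1021$
\end{tabular}
\end{center}
In case (C) we also allow all renamings of the last row by permutations of the alphabet. This gives three hubs.

An infinite word with all its factors in $F$ is an \emph{$F$-word}. It contains every element of $F$ infinitely often and is not eventually periodic. Consequently, a prefix of a right-infinite $F$-word is a prefix of infinitely many $F$-words.

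In each row $\tau\in F$; in case (A), $\tau=\theta(101100)$. An \emph{exit to $F$} is a word $\f=\xi\t$, where $\t$ is a right-infinite $F$-word with prefix $\tau$. Its marker and entry are those of its row. Note that $\mu,\nu\notin F$, that $\mu$ and $x$ are prefixes of $\f$, and that $\nu$ occurs in $\f$ starting at the last letter of $\xi$.

We call a word $P$ \emph{long} if it is left-infinite or contains two occurrences of $x$. For $x=\lambda$ every word is considered long. The next lemma is the only information about exits that we need.

\begin{lemma}\label{l:exit}
Let $\f$ be an exit.
\begin{itemize}
\item[\rm(E1)] The word $\f$ is $\alpha$-free, and $\mu$ occurs in it only as a prefix.
\item[\rm(E2)] Let $P$ be long and let $g$ be a prefix of $\f$ with $|g|\ge|x|$. If $Pg$ is $\alpha$-free and $P\f$ is not, then $P\f$ has a repetition whose copy contains the first $|g|+1$ positions of $\f$.
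\end{itemize}
\end{lemma}

\begin{proof}
Number the positions of $\f$ from 1. Once (E1) is known, every repetition $[s..e]$ of the word $P\f$ in (E2) has $s\le0$ and $e>|g|$.

\smallskip\noindent
\emph{Cases (A) and (B).} In case (B), statement (E1) is clear since $c$ occurs in $\f$ once. In case (A) we have $m(p)\ge\lfloor4p/3\rfloor+1$ and
\[
\f=1100100110100101\cdots.
\]
The word $00100$ occurs in $\f$ only at position 3, so $\mu$ occurs once. Suppose $[s..e]$ is a tight repetition of period $p$ in $\f$. Then $s\le4$, because $\t$ is overlap free.
\begin{itemize}
\item If $s=4$, then $e-4\le2p$ for the same reason. Hence $m(p)\le p+1$, $p\le2$ and $e\le8$.
\item If $s\le3$, the source does not contain $\f[3..7]=00100$. Hence $e-p\le6$, $p\le4$ and $e\le10$.
\end{itemize}
But $1100100110$ has no factor of exponent greater than $7/3$. This proves (E1).

Let $b(p)$ be the length of the longest common prefix of $\f$ and $\f[p+1..]$. We claim that
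\begin{equation}\label{e:border}
b(p)\le m(p)-p\qquad\text{for all }p\ge1.
\end{equation}
In case (B), $b(p)=0$. In case (A), $b(7)=3$, $b(p)\le1$ for the other $p\le14$, and $b(p)<|\mu|=7$ for all $p$. So $b(p)\le\lfloor p/3\rfloor+1$, as claimed.

Now take a repetition $[s..e]$ of period $p$ in $P\f$. If $s+p\ge2$, then $e\ge m(p)+1$, and $\f[1..e-p]=\f[p+1..e]$ contradicts \eqref{e:border}. So $s+p\le1$, which gives (E2).

\smallskip\noindent
\emph{Case (C).} Here
\[
\f[1..19]=1201020121020102101,
\]
and this word is square free by inspection. The word $010$ occurs in $\f$ only at positions 3 and 13, so $\mu$ occurs once. The word $1021$ occurs only at position 14.

A square in $\f$ must start at a position at most 14 and end at a position at least 20. So it has period at least 4 and contains $\f[14..17]=1021$, which lies in neither half. Its second half therefore starts at position 15, 16 or 17, and begins with $021$, $2101$ or $101$. None of these words occurs in $\f[1..16]$, which contains the first half. This proves (E1).

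Take a square $[s..e]$ of period $p$ in $P\f$; here $e\ge6$. Its first half ends at $j=e-p$. If $j\le0$, we are done. Since $\mu$ occurs in $\f$ once, $j\ge5$ is impossible. So let $1\le j\le4$. The second half $\f[j+1..e]$ ends with $\f[1..j]$.

If $e\le13$, inspection of $\f[1..13]$ leaves only $(j,e)=(1,8),(2,9),(1,10)$. Then $P$ ends with $20$, $20$, $12$ respectively. So $P\mu$ contains $201201$ or $1212$, a contradiction.

If $e\ge14$, the second half contains $z=\f[5..14]=0201210201$, so the first half contains $z$ at position $5-p$. The halves do not contain $\mu=x$ and $P$ is long, so at least four letters precede this occurrence. In a square-free word these letters are forced:
\[
2z,\qquad 21z,\qquad 101z,\qquad 0201z
\]
begin with the squares $(20)^2$, $(210201)^2$, $(10)^2$, $(0201)^2$. Hence $z$ is preceded by $1201=\f[1..4]$. Thus $[1-p..e]$ is a repetition with copy $\f[1..e]$.
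\end{proof}

\begin{lemma}\label{l:entry}
Every right-infinite $\alpha$-free word contains the entry of some exit infinitely often. Every hub contains the entry of an exit to any other hub.
\end{lemma}

\begin{proof}
Only case (C) needs a proof. Let $\{a,b,c\}=\{0,1,2\}$. The entries are the words $bcaba$, and the hub of an exit is determined by the first letter of its entry.

Any six consecutive letters of a square-free word contain a factor of the form $aba$. Far from the beginning, it extends to $bcaba$ or to $acaba$. In the second case it extends further to $cbacaba$, because $abacaba$ has no nonempty right context; and $cbaca$ is an entry. Finally, $\V$ contains the entries $02101$ and $20121$, and the other hubs are symmetric.
\end{proof}

The role of exits is shown by the following theorem, proved in Section~\ref{ss:tails}.

\begin{theorem}\label{t:tails}
In cases (A)--(C), let $F$ be any hub.
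\begin{itemize}
\item[\rm(a)] Every right-extendable word is a prefix of an $\alpha$-free word $P\f$, where $\f$ is an exit to $F$ and $P$ is long.
\item[\rm(b)] Every two-sided extendable word is a factor of a bi-infinite $\alpha$-free word that ends with an exit to $F$ and begins with the reversal of an exit to $F$.
\end{itemize}
\end{theorem}

\section{Proof of the Transition Property for Exponents at Least 2}\label{s:main}

For cases (A)--(C) we first derive Theorem~\ref{t:main} from Theorem~\ref{t:tails}, and then prove the latter. The binary languages of polynomial size are handled at the end.

\subsection{Reduction to Theorem~\ref{t:tails}}

\begin{lemma}\label{l:glue}
Let $\f=\xi\t$ and $\f'=\xi'\t'$ be exits to the same hub $F$, and let $P\f$ and $\rev{\f'}Q$ be $\alpha$-free. Suppose that each of $P,\rev Q$ is long, and either is finite or begins with a left-infinite $F$-word. Then for every $n$ there is a word $y$ with $|y|\ge2n$ such that $y$ begins with $\t[1..n]$, $\rev y$ begins with $\t'[1..n]$, and $W=P\xi y\rev{\xi'}Q$ is $\alpha$-free.
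\end{lemma}

\begin{proof}
The marker $\mu$ has finitely many occurrences in $P\f$. By (E1), none of them except the last begins a whole copy of $\f$. So, increasing $n$, we may assume that $n\ge|\tau|$ and that $g=\xi\t[1..n]$ occurs in $Pg$ only as a suffix. By (E2), $P\xi\t^*$ is then $\alpha$-free for \emph{every} $F$-word $\t^*$ beginning with $\t[1..n]$. We assume the mirror statement for $Q$ as well. Thus $P\xi y$ and $y\rev{\xi'}Q$ are $\alpha$-free for every $y\in F$ with the required prefix and suffix.

Let such a word $y$ occupy $[1..N]$ in $W$. The words $\nu$ and $\rev{\nu'}$ are not in $F$. Hence there is $K$, independent of $y$, such that each of their occurrences in $W$ lies in $[-K..K]$ or in $[N-K..N+K]$.

Suppose $Q$ is infinite, and put $\z=\rev{\xi'}Q$. Among the infinitely many $F$-words beginning with $\t[1..n]$, choose $\t^*$ such that $\t^*[2K+1..]\ne\z[2K+1+\delta..]$ whenever $|\delta|\le2K$. Choose $n'\ge n$ so that all these inequalities are witnessed within $\t^*[1..n']$. We require $y$ to begin with $\t^*[1..n']$. If $P$ is infinite, we impose the mirror requirement on the end of $y$. By uniform recurrence, there are arbitrarily long words $y\in F$ meeting all the requirements.

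Let $N$ be large and suppose $W$ has a tight repetition $[s..e]$ of period $p$. Then $s\le0$ and $e\ge N+1$, so $p>2K$. The repetition contains the occurrence of $\nu$ starting at 0 and the occurrence of $\rev{\nu'}$ ending at $N+1$. By \eqref{e:cover}, one of these two disjoint occurrences lies in the source or in the copy. So it is repeated at distance $p$, and $p=N+\delta$ with $|\delta|\le2K$.

The repetition has at least $2p$ positions, so $e\ge4N/3$ or $s\le-N/3$. By symmetry assume the former. Then $Q$ is infinite, and for $2K<k\le n'$ we have
\[
\t^*[k]=W[k]=W[k+p]=\z[k+\delta].
\]
This contradicts the choice of $\t^*$ and $n'$.
\end{proof}

Now let $u$ be right extendable and $v$ left extendable. Apply Theorem~\ref{t:tails}(a) to $u$ and $\rev v$, and then Lemma~\ref{l:glue} with large $n$. The result is a finite $\alpha$-free word $uwv$. If $u$ and $v$ are two-sided extendable, use Theorem~\ref{t:tails}(b) instead. The result is a bi-infinite $\alpha$-free word with a factor $uwv$. So Theorem~\ref{t:tails} implies Theorem~\ref{t:main} in cases (A)--(C).

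\subsection{Proof of Theorem~\ref{t:tails}}\label{ss:tails}

For a right-infinite or bi-infinite word $\w$, let $R^+$ (resp., $R^-$) be the set of words occurring in $\w$ at infinitely many positive (resp., negative) positions. For a right-infinite word, $R^-=\varnothing$.

\begin{lemma}\label{l:switch}
Let $\w$ be $\alpha$-free and let $\f$ be an exit whose entry is in $R^+$. Suppose that
\begin{itemize}
\item[\rm(i)] $R^+\not\subseteq R^-$, or
\item[\rm(ii)] $R^+=R^-$ and some prefix of $\f$ is not in $R^+$.
\end{itemize}
Then for every $N_0$ there is an $\alpha$-free word $P\f$, with $P$ long, that agrees with $\w$ at all positions up to $N_0$.
\end{lemma}

\begin{proof}
If $\w$ ends with $\f$, then $x=\lambda$ by (E1), and we are done. Otherwise the length $a(i)$ of the longest common prefix of $\w[i..]$ and $\f$ is finite for all $i$. Assume to the contrary that $\w[..i-1]\f$ is not $\alpha$-free for any large $i$.

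\smallskip\noindent
\emph{Claim.} Every large $i$ with $a(i)\ge|x|$ has a \emph{parent}: a position $j<i$ such that $a(j)>a(i)$ and
\begin{equation}\label{e:parent}
\w[k]=\w[k-(i-j)]\qquad\text{whenever } j+a(j)\le k<i+a(i).
\end{equation}
Indeed, the word $\w'=\w[..i-1]\f$ agrees with $\w$ below position $i+a(i)$. By (E2) it has a repetition $[s..e]$ of some period $p$ whose copy contains $[i..i+a(i)]$. Put $j=i-p$. Then $\w'[j..e-p]$ is a prefix of $\f$ longer than $a(i)$, so $a(j)>a(i)$. If the range in \eqref{e:parent} is nonempty, then $\w$ and $\w'$ agree at $j+a(j)$, and hence $e-p<j+a(j)$. By \eqref{e:cover}, the copy contains the whole range. The claim is proved.

\smallskip
Choose $N$ and an infinite set $I$ of positions $i\ge N$ such that $a(i)\ge|x|$ and $a(i)\ge a(j)$ for $N\le j<i$. If $a$ is unbounded on the positive positions, take its records. Otherwise put $A=\limsup_{i\to+\infty}a(i)\ge|x|$, take $N$ such that $a(i)\le A$ for $i\ge N$, and let $I=\{i\ge N: a(i)=A\}$. In both cases, all parents of elements of $I$ are less than $N$.

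By (E1), at most one $j<N$ satisfies $j+a(j)\ge N+|\mu|$. So there is $N'\ge N$ with $j+a(j)\le N'$ for all $j<N$. If a large $i\in I$ has the parent $j$, then \eqref{e:parent} shows that
\begin{equation}\label{e:suffix}
\w[N'..i+a(i)-1]\ \text{ is a suffix of }\ \w[..j+a(i)-1].
\end{equation}
Thus every prefix of $\w[N'..]$ also occurs to the left of $N'$. It follows that $R^+\subseteq R^-$, so (ii) holds.

Then $a$ is bounded on the positive positions, and $\f[1..A+1]\notin R^+=R^-$. Hence the set $J=\{j:a(j)>A\}$, which contains all parents of elements of $I$, is finite. Among any $|J|+1$ consecutive large elements of $I$, some two, $i<i'$, have a common parent. By \eqref{e:suffix}, $\w[N'..i+A-1]$ is a suffix of $\w[N'..i'+A-1]$, so the latter word has period $i'-i$.

The elements of $I\cap[N'..i']$ are exactly the positions of $\f[1..A]$ in this word, and there are at most $|J|$ of them per period. So the exponent of the word tends to infinity with $i'$. This contradicts the $\alpha$-freeness of $\w$.
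\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tails}]
(a) Extend the given word to a right-infinite $\alpha$-free word. By Lemmas~\ref{l:entry} and~\ref{l:switch}(i), we can replace a far tail by an exit. If this exit leads to a hub other than $F$, the same two lemmas let us replace a farther tail by an exit to $F$.

\smallskip
(b) Let $u$ occur in a bi-infinite $\alpha$-free word $\w$.

\smallskip\noindent
\emph{Step 1: $u$ occurs in a bi-infinite $\alpha$-free word that ends with an exit or begins with the reversal of an exit.}
If $R^+\ne R^-$, use Lemma~\ref{l:switch}(i) or its mirror version. Let $R^+=R^-$, and take an exit $\f=\xi\t$, to a hub $F'$, whose entry is in $R^+$. By Lemma~\ref{l:switch}(ii) we may assume that all prefixes of $\f$ are in $R^+$.

In particular $\mu\in R^+$, so $\w$ does not end with $\f$. Extending $u$ inside $\w$, we may assume that $\mu$ occurs in $u$ at a position other than the first. Let $u$ start at position $l$.

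Choose an exit $\f^*=\xi\t^*\ne\f$ to $F'$ whose longest common prefix $g$ with $\f$ is so long that $|g|\ge|u|+|\mu|$ and no occurrence of $g$ in $\w$ starts inside $u$. Let $r$ be the first position after $l$ at which $g$ occurs, and put $y=\w[l..r+|g|-1]$. Then $y$ begins with $u$ and contains $g$ only as a suffix.

By the mirror version of (a), $y$ is a suffix of a left-infinite $\alpha$-free word that begins with an $F'$-word. Since $y\notin F'$, it has a leftmost occurrence there. Cutting the word after this occurrence, we get a left-infinite $\alpha$-free word $Pg$ in which $y$ occurs only as a suffix. Number its positions so that this suffix again starts at $l$. We show that $P\f$ or $P\f^*$ is $\alpha$-free; both words contain $u$.

Suppose $P\f$ is not. By (E2) it has a repetition $[s..e]$ of period $p$ whose copy contains $[r..r+|g|]$. Then $g$ occurs at $j=r-p$, so $j<l$. The copy does not contain $y$, so $s+p>l$, and $e-p\ge l$ by \eqref{e:cover}. Therefore
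\[
(Pg)[j..\max\{l,j+|g|\}]\ \text{ is a prefix of }\f.
\]
If $P\f^*$ is not $\alpha$-free either, we get $j^*<l$ with the same property for $\f^*$. The two exits differ right after $g$, so $j\ne j^*$; by symmetry, let $j<j^*$. By (E1), the occurrence of $g$ at $j^*$ does not cover $u$. Hence $j^*+|\mu|\le j^*+|g|-|u|<l$. So the marker at $j^*$ lies inside the prefix of $\f$ starting at $j$, contrary to (E1).

\smallskip\noindent
\emph{Step 2.} By symmetry we may now assume that $\w$ begins with an $F'$-word for some hub $F'$, so $R^-=F'$. Then Lemma~\ref{l:switch} applies to \emph{every} exit $\f$ with entry in $R^+$. Indeed, if (i) fails, then $R^+=F'$ by uniform recurrence. Since $\mu$ occurs in $\f$ only once, $\f$ is not an $F'$-word, and (ii) holds.

As in (a), at most two applications of the lemma make $\w$ end with an exit to $F$. Then at most two applications of its mirror version make $\w$ begin with the reversal of an exit to $F$. All changes can be made arbitrarily far from $u$.
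\end{proof}

\subsection{Binary languages of polynomial size}\label{ss:poly}

Let $d=2$ and $2<\alpha\le7/3$. Here the Restivo--Salemi property is known \cite{ShSh19}, so we only prove the transition property. We use two published facts.
\begin{itemize}
\item Every infinite binary $(7/3)$-free word contains $\theta^n(0)$ for all $n$. This follows from the factorization theorem of \cite{KaSh04}; see \cite{CuRa10}.
\item Every binary $(7/3)$-free square has period $2^j$ or $3\cdot2^j$ for some $j\ge0$ \cite[Theorem~2]{CuRa10}.
\end{itemize}
Call a repetition in a finite or right-infinite word \emph{first} if it is tight and no repetition ends earlier. Without its last letter it is $\alpha$-free and has length at least twice its period. So its period is $2^j$ or $3\cdot2^j$. Since $\T=\theta^j(011010\cdots)$, we also have:
\begin{itemize}
\item[$(*)$] a prefix of $\T$ with period $2^j$ (resp., $3\cdot2^j$) has length at most $2^j$ (resp., $5\cdot2^j$).
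\end{itemize}
For overlap-free words, the next lemma follows from \cite{ACS98}.

\begin{lemma}\label{l:poly}
Every right-extendable word $u$ is a prefix of an $\alpha$-free word that ends with $\T$ or with its complement.
\end{lemma}

\begin{proof}
Take $n\ge2$ with $2^n\ge|u|$, and call $\theta^n(0)$ and $\theta^n(1)$ \emph{blocks}. Cut an infinite extension of $u$ after the first occurrence of a block. Up to complementation, we get an $\alpha$-free word $P\theta^n(0)$ with prefix $u$ and no earlier block.

The words $\f_1=\theta^n(\T)=\T$ and $\f_2=\theta^n(0\T)$ begin with $\theta^n(0)$ and end with $\T$. They are overlap free, since all prefixes of $0\T$ are factors of $\T$.

Suppose $P\f_k$ has a first repetition $[s..e]$ of period $p$, where $\f_k$ starts at position 1. Then $s\le0$, $e>2^n$ and $s\le e-2p$. The copy does not contain the first block, so $s+p\ge2$. Hence $e>p$, and $\f_k[1..e]$ has period $p$.

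\smallskip\noindent
\emph{Case 1: $p=q2^n$ for an integer $q$.} Write $\f_k=\theta^n(\z)$, and let $q+\ell$ be the length of the longest prefix of $\z$ with period $q$. Then $e\le(q+\ell)2^n$. If $\ell<q$, then $s\le-2^n$ and $P$ ends with a block, which is impossible. So $\z$ begins with a square of period $q$. By $(*)$ and $0\T=001101\cdots$, this forces $k=2$ and $q=1$. Then $P$ ends with the last letter of $\theta^n(0)$.

\smallskip\noindent
\emph{Case 2: $2^n$ does not divide $p$.} Applying $(*)$ to $\theta^n(0)$, we get $p=3\cdot2^j$ with $j\in\{n-2,n-1\}$. The word $\f_2=\theta^{n-2}(01100\cdots)=\theta^{n-1}(0101\cdots)$ has no prefix of such a period that is longer than both $p$ and $2^n$. So $k=1$, $e\le5\cdot2^j$ and $s\le-2^j$. Hence $P$ ends with $\theta^j(1)$. For $j=n-1$ this produces the earlier block $\theta^{n-1}(10)$. So $P$ ends with $\theta^{n-2}(1)$.

\smallskip
The words $\theta^n(0)$ and $\theta^{n-2}(1)$ end with different letters. Therefore $P\f_1$ or $P\f_2$ is $\alpha$-free.
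\end{proof}

Apply Lemma~\ref{l:poly} to $u$ and $\rev v$. Up to complementing both words, $u$ is a prefix of an $\alpha$-free word $P\T$. The reversal of $\theta^N(0)$ is $\theta^N(0)$ for even $N$ and $\theta^N(1)$ for odd $N$. So there is a word $Q$ such that, for all large $N$ of one parity, $\theta^N(0)Q$ is $\alpha$-free and ends with $v$.

A first repetition in $P\theta^N(0)Q$ would cover $\theta^N(0)$ and have period $p\le(2^N+|PQ|)/2$. But $(*)$ gives $2^N\le5p/3$, which is impossible for large $N$. This completes the proof of Theorem~\ref{t:main}.

\section{Transition Property for Small Exponents and Big Alphabets}\label{s:small}

In this section $1<\beta<2$, $D=1/(\beta-1)$, $\Delta=\lfloor D\rfloor$ and $d\ge\Delta+23$. The source and the copy of a repetition may now be far apart, and exits are of no use. Instead, we build contexts letter by letter and steer them into a periodic pattern with holes.

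From the definition of $m$ we have
\begin{equation}\label{e:m}
p/D\le m(p)\le p,\qquad m(p)\ge2\ \text{ for }p>\Delta,\qquad m(|p-p'|)\le|m(p)-m(p')|+1\ \text{ for }p\ne p'.
\end{equation}

\subsection{Two auxiliary lemmas}

For a word $Y$, let $\ell_i(p)$ be the largest $\ell\ge0$ such that the factors of length $\ell$ ending at $i$ and at $i-p$ are equal. Let $Y$ be a finite or left-infinite $\alpha$-free word. Call a range $J$ of its positions \emph{wide} if there is $N\ge1$ such that
\[
|J|\ge1+\log_{3/2}N\qquad\text{and}\qquad \ell_i(p)\le N\ \text{ for all }i\in J,\ p\ge1.
\]
The first lemma says that almost complete repetitions are sparse. It is a relative of the logarithmic bound in \cite{PeSh18}.

\begin{lemma}\label{l:average}
If $J$ is wide, then for every nonnegative function $\omega$ there is $i\in J$ such that
\[
\sum_{p:\ \ell_i(p)\ge1}\omega\big(m(p)-\ell_i(p)\big)\le7\sum_{t\ge1}\omega(t).
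\]
\end{lemma}

\begin{proof}
Fix $t\ge1$. It suffices to show that at most $7|J|$ pairs $(i,p)$ satisfy $i\in J$, $\ell_i(p)\ge1$ and $m(p)-\ell_i(p)=t$.

Let $(i,p)\ne(i',p')$ be two such pairs, with $\ell=\ell_i(p)$ and $\ell'=\ell_{i'}(p')$ in an interval $[L,3L/2)$. We claim that $|i-i'|\ge L/2$. Otherwise the ranges $[i-\ell+1..i]$ and $[i'-\ell'+1..i']$ have more than $L/2$ common positions, while $L/2>|\ell-\ell'|=|m(p)-m(p')|$. At each common position $k$ we have $Y[k-p]=Y[k-p']$. If $p\ne p'$, this is a repetition of period $|p-p'|$ by \eqref{e:m}. If $p=p'$, then $\ell=\ell'$, while the overlap gives $\ell'-\ell=i'-i\ne0$. The claim follows.

So each interval $[L,3L/2)$ accounts for at most $2|J|/L+1$ pairs. Summing over $L=(3/2)^h\le N$, $h\ge0$, gives at most $6|J|+1+\log_{3/2}N\le7|J|$ pairs.
\end{proof}

Suppose letters are chosen one after another, each from a set of \emph{admissible} letters that may depend on the earlier choices. Before each choice some \emph{tests} are announced. A test is a word of some length $r\ge1$ that the next $r$ chosen letters must not spell. Its \emph{weight} is $3^{-r}$.

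\begin{lemma}\label{l:game}
Suppose that at each step at least 10 letters are admissible and the announced tests have total weight at most $7/3$. At the first step, allow additional tests of total weight at most 4, but assume that at least 20 letters are admissible. Then there is an infinite sequence of admissible choices that passes all tests.
\end{lemma}

\begin{proof}
Let $\Psi$ be the sum of $3^{-r}$ over the announced tests that agree with all choices made so far, where $r$ is the number of remaining letters of the test. Initially $\Psi\le4$. At each step, a test stays in the sum for at most one letter, and then its term triples. So the new values of $\Psi$, summed over the admissible letters, give at most $3(\Psi+7/3)$. This is less than 20 at the first step, and less than 10 if $\Psi<1$. Hence we can keep $\Psi<1$ after every step. A failed test would contribute 1 to $\Psi$.
\end{proof}

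\subsection{Frames}

Put $q=\lfloor\Delta/2\rfloor+1$ and $G=2q(q+1)$, so that $D<2q\le\Delta+2$. Split the integers of one parity into $q$ residue classes modulo $2q$, and those of the other parity into $q+1$ classes modulo $2q+2$. Choose two of the latter classes so that consecutive elements of their union are at distance at most $q+2$, and call these elements \emph{holes}. Assign distinct letters $c_1,\ldots,c_{2q-1}$ to the other classes. We call the result a \emph{frame}.

Shifts and reflections of frames are frames. We use three simple properties.
\begin{itemize}
\item[(F1)] Any $\Delta+1$ consecutive positions meet each class at most once.
\item[(F2)] Any $q+2$ consecutive positions contain a hole. Any $m(jG)$ consecutive positions contain at least $j$ holes, since $m(jG)>j(q+1)$ and two consecutive gaps between holes sum to $2q+2$.
\item[(F3)] If two adjacent letters of the frame both recur in it at distance $p$, then $G$ divides $p$.
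\end{itemize}

\begin{lemma}\label{l:frame}
There is a constant $H=H(\alpha)$ with the following property. Every wide range $J$ of an $\alpha$-free word $Y$ contains a position $i$ such that $Y[..i]$ has
\begin{itemize}
\item[\rm(a)] for every letter $c$, an infinite right context without $c$;
\item[\rm(b)] for every frame and every set $C$ of 11 letters not used in it, an infinite right context that, after position $i+2qH$, agrees with the frame and has letters of $C$ in the holes.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r(p)=\lfloor p/(D(q+2))\rfloor$. Put $\omega(t)=3^{-t}$ for $t\le H$ and $\omega(t)=3^{-\lfloor t/(q+2)\rfloor}$ for $t>H$. Choose $H\ge\Delta$ so large that
\[
\sum_{t\ge1}\omega(t)\le\frac47,\qquad\sum_{p>H}3^{-r(p)}\le\frac16.
\]
Take $i$ from Lemma~\ref{l:average}. We prove (b) first.

\smallskip\noindent
\emph{The schedule.} Divide the $2qH$ positions after $i$ into \emph{stages} $1,\ldots,2q$ of length $H$. For $s\le2q-1$, the letter $c_s$ is not used during stage $s$. After stage $s$ it is put at the positions of its class and nowhere else. These positions are \emph{forced}; all other positions after $i$ are \emph{free}. Holes are always free, and after stage $2q$ they are filled from $C$. A letter is admissible at a free position if it obeys these rules and does not occur at the previous $\Delta$ positions.

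In stage 1 at least $d-1-\Delta\ge22$ letters are admissible. In stage $s\ge2$, the classes of $c_1,\ldots,c_{s-2}$ are forced throughout the previous $\Delta$ positions. By (F1), at most $2q+2-s$ of these positions are free. So at least $d-s-(2q+2-s)\ge19$ letters are admissible. After stage $2q$, the previous $\Delta$ positions include at most one hole, so at least 10 letters are admissible.

Every new letter, free or forced, differs from the previous $\Delta$ letters. Hence no repetition with $m(p)=1$ ever appears.

\smallskip\noindent
\emph{The tests.} We apply Lemma~\ref{l:game} to the free positions. Consider a possible tight repetition of period $p$ whose copy occupies a range $I$ ending after $i$, with $|I|=m(p)\ge2$. By \eqref{e:m}, its source lies entirely to the left of $I$. To \emph{test $p$} on some consecutive free positions means to forbid that each of them carries the same letter as the position $p$ steps earlier. There are three types of $I$.

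\smallskip\noindent
\emph{Type 1: $\min I\le i$.} Then $\ell_i(p)\ge1$, and $I$ contains $[i+1..i+t]$ for $t=m(p)-\ell_i(p)\ge1$. At the first step, for each $p$ with $\ell_i(p)\ge1$, we test $p$ on the free positions of this range. Stage 1 has no forced positions, so by (F2) the test has weight at most $\omega(t)$. By the choice of $i$, these additional tests have total weight at most 4.

\smallskip\noindent
\emph{Type 2: $\min I>i$, and $I$ has no two adjacent forced positions.} Choose a \emph{pivot} $k\in I$: a forced position if there is one, and $\min I$ otherwise. The set $I^\circ$ of free positions of $I$ other than $k$ is nonempty. When $n=\min I^\circ$ is about to be filled, the letter at $k$ and all letters before $I$ are known.

At most one $p$ with $m(p)=|I|$ has this letter at $k-p$. Indeed, two such periods $p,p'$ would give $m(|p-p'|)=1$ by \eqref{e:m}, and hence a repetition. We test this $p$, if it exists, on $I^\circ$.

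Given $n$ and $r=|I^\circ|$, we have $\min I\in\{n-1,n\}$ and $\max I\in\{\max I^\circ,\max I^\circ+1\}$. Also $I\ne\{n\}$. So the tests of this type announced at $n$ have total weight at most $4\sum_{r\ge1}3^{-r}-1/3=5/3$.

\smallskip\noindent
\emph{Type 3: $\min I>i$, and $I$ has two adjacent forced positions.} An earlier occurrence of a forced letter $c_s$ either belongs to its class or precedes stage $s$. So, by (F3), the repetition can occur only if $p=jG$ for some $j$ or $p>H$. By (F2), $I$ then contains at least $j$, respectively $r(p)$, free positions.

At every free position $n$ we test each $p=jG$ on the first $j$ free positions starting from $n$, and each $p>H$ on the first $r(p)$ of them. These positions lie in $[n..n+m(p)-1]$, so the letters they are compared with are already known. The total weight is at most $1/2+1/6$. The repetition is excluded by a test announced at the first free position of $I$.

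\smallskip
The tests of types 2 and 3 weigh at most $7/3$ per step. So Lemma~\ref{l:game} yields (b). For (a), force no positions and never use $c$. Then at least 22 letters are always admissible, and only types 1 and 2 occur.
\end{proof}

\subsection{Proof of Theorem~\ref{t:small}}

\emph{Transition property.} Let $u$ be right extendable and $v$ left extendable. Append to $u$ a right context of the least length $M$ with $M\ge1+\log_{3/2}(|u|+M)$. The positions of this context form a wide range. Do the mirror operation for $v$.

Fix a frame. Since $d\ge(2q-1)+22$, there are two disjoint sets $C,C'$ of 11 letters not used in it. By Lemma~\ref{l:frame}(b), there is $n=O(|u|+|v|+1)$ such that for every $K$ there exist
\begin{itemize}
\item a right-infinite $\alpha$-free word $\u$ that begins with $u$ at position $-K$ and follows the frame from position $-K+n$ on, with holes filled from $C$;
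\item a left-infinite $\alpha$-free word $\v$ that ends with $v$ at position $K$ and follows the frame up to position $K-n$, with holes filled from $C'$.
\end{itemize}
Take $K=n+\lceil(D+1)(2n+q+2)\rceil$ and put $Z=[-K+n..K-n]$. Let $h\le0<h'$ be consecutive holes. Let $W$ be the word on $[-K..K]$ that agrees with $\u$ before $h'$ and with $\v$ after $h$. We show that $W$, which has the form $uwv$, is $\alpha$-free.

A tight repetition $[s..e]$ of period $p$ in $W$ must have $s\le h$ and $e\ge h'$. Put $[s'..e']=[s..e]\cap Z$ and
\[
E=W[s'..e'-p]=W[s'+p..e'].
\]
We claim that $E$ contains a letter of $C\cup C'$.
\begin{itemize}
\item If $[s..e]\not\subseteq Z$, then $(D+1)m(p)\ge p+m(p)\ge K-n$. So $|E|\ge m(p)-2n\ge q+2$, and (F2) applies.
\item If $[s..e]\subseteq Z$ and $E$ consists of letters of the frame, then $p\ge2q>\Delta$. So $|E|=m(p)\ge2$, and $G$ divides $p$ by (F3). Now (F2) gives a hole in the source, a contradiction.
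\end{itemize}
Inside $Z$, the letters of $C\cup C'$ occupy exactly the holes. The first such letter of $E$ is in $C$, because $s'\le h$. The last one is in $C'$, because $e'\ge h'$. So each of the two occurrences of $E$ contains, at the same offset, a hole filled from $C$ whose next hole is filled from $C'$. But the only such hole in $Z$ is $h$. This contradiction proves the transition property, with
\begin{equation}\label{e:linear}
|uwv|=O(|u|+|v|+1),
\end{equation}
where the constant depends only on $\alpha$.

\smallskip\noindent
\emph{Restivo--Salemi property.} Let $u,v$ be two-sided extendable. For a large $M$, take words $y_1,y_2$ of length $M$ such that $y_1u$ is right extendable and $vy_2$ is left extendable. By \eqref{e:linear}, there is an $\alpha$-free word $y_1uwvy_2$ of length $N=O(M)$. We may assume that $M\ge1+\log_{3/2}N$.

The positions of $y_2$ form a wide range. By Lemma~\ref{l:frame}(a), there is an $\alpha$-free word $y_1uwvy_2'\z$, where $y_2'$ is a nonempty prefix of $y_2$ and the infinite word $\z$ avoids the last letter $c$ of $y_2'$.

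A factor of this word that starts in $y_1$ and is longer than $N$ contains the last occurrence of $c$. So it does not occur again further to the right. Hence the positions of $y_1$ form a wide range of the reversed word. The mirror version of Lemma~\ref{l:frame}(a) now gives a bi-infinite $\alpha$-free word containing $uwv$. \qed

\section{Solving the Restivo--Salemi Problems and Future Work}\label{s:problems}

One-sided extendability was known to be decidable for all integer exponents; see \cite{Cur95,CuSh03}. Our proofs give a decision procedure for fractional exponents too, and thereby solve the problems about transitions.

\begin{corollary}
Let $\beta$ be rational and let $L(d,\alpha)$ be covered by Theorem~\ref{t:main} or Theorem~\ref{t:small}. Then right and left extendability are decidable, and Problems~4 and~5 have algorithmic solutions. For $\alpha\ge2$, Problem~2 is solved by a computable finite word followed by a suffix of $\T$ or $\V$, up to a renaming of letters.
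\end{corollary}

\begin{proof}
If $u$ is not right extendable, a search of its finitely many right contexts detects this. It remains to give a finite certificate of extendability.

In cases (A)--(C), a certificate is an $\alpha$-free word $Pg$ with prefix $u$, where $P$ is long, and $g$ begins with $\xi\tau$, is a prefix of an exit, and occurs in $Pg$ only as a suffix. One exists by Theorem~\ref{t:tails}(a) and the first paragraph of the proof of Lemma~\ref{l:glue}. By (E2), $P\f$ is $\alpha$-free for every exit $\f$ beginning with $g$. We can choose $\f$ to end with a suffix of the (renamed) word $\T$ or $\V$.

For $d=2$ and $\alpha\le7/3$, a certificate is the word $P\theta^n(0)$ from the proof of Lemma~\ref{l:poly}. The last letter of $P$ tells which of $\f_1,\f_2$ to use.

For $\alpha<2$, a certificate is any right context of length $M\ge1+\log_{3/2}(|u|+M)$, by Lemma~\ref{l:frame}(a). In this case extendability is even decidable in polynomial time, for fixed $d$ and $\alpha$.

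Now consider Problems~4 and~5. If $u$ is not right extendable or $v$ is not left extendable, there are finitely many candidates for $w$, and we check them all. Otherwise a transition word exists and is found by enumeration.
\end{proof}

Shallit and Shur \cite{ShSh19} showed that $L(d,\alpha)$ has the Restivo--Salemi property iff some recurrent $\alpha$-free infinite word contains all two-sided extendable words of $L(d,\alpha)$ as factors. So such a word exists in all the cases covered here. In particular, a single infinite ternary square-free word contains every factor of every bi-infinite ternary square-free word.

Two questions remain. The first is Shur's conjecture for $\alpha<2$ and $\Delta<d<\Delta+23$. We did not optimize the constant 23, but Lemma~\ref{l:game} needs several admissible letters at every step, so the threshold languages call for a different idea. The second is the length of transition words for $\alpha\ge2$. The proof of Lemma~\ref{l:switch} gives no explicit bound, and it would be interesting to know whether the linear bound \eqref{e:linear} holds there as well.

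\end{document}
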